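\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\VN}{V\~u Ng\d{o}c}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\sc Symplectic invariants of coupled angular momenta from one homoclinic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Floch and Pelayo showed that two angular momenta with coupling parameter $t=1/2$ form a semitoric system, and determined several of its symplectic invariants. We give a short proof of their theorem. It rests on one explicit orbit, homoclinic to the focus-focus point. The linear part of the Taylor series invariant is obtained by evaluating two quadratic forms on the ends of this orbit, and the height invariant by one integration by parts along it.
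\end{abstract}

\section{Introduction}

\subsection{The coupled angular momenta}

Fix $0<R_1<R_2$ and give $M=\Sp^2\times\Sp^2$ the symplectic form $\omega=-(R_1\omega_{\Sp^2}\oplus R_2\omega_{\Sp^2})$, where $\omega_{\Sp^2}$ is the area form of the unit sphere. Write $n_j=(x_j,y_j,z_j)$ for the point on the $j$-th factor. Sadovski\'i and Zhilinski\'i \cite{SZ} modelled the interaction of two angular momenta by the functions $R_1z_1+R_2z_2$ and $(1-t)z_1+t\,n_1\cdot n_2$. Throughout this article $t=1/2$, so we study $F=(J,H)$ with
\[ J=R_1z_1+R_2z_2,\qquad H=\tfrac12(z_1+n_1\cdot n_2). \]

An integrable system $(J,H)$ on a connected four-manifold is \emph{semitoric} when $J$ is proper and generates an effective circle action, and all critical points are non-degenerate and free of hyperbolic blocks. It is \emph{simple} when no level of $J$ carries two focus-focus points. Pelayo and \VN\ \cite{PV09,PV11} classified these systems by the number of focus-focus points, a polygon, and, for each such point, a height, a Taylor series and a twisting index.

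\subsection{Earlier work}

The theorem below is the main result of Le Floch and Pelayo \cite{LFP}. They find the Taylor coefficients for $R_1=1$, $R_2=5/2$ by constructing linear Eliasson coordinates and a radial loop, and then computing a regularized integral. They find the height through a chain of substitutions in a second integral. Alonso, Dullin and Hohloch \cite{ADH} later treated all parameters, using elliptic integrals and computer algebra. They also obtained higher Taylor coefficients and the twisting indices themselves, which we do not consider.

Several ideas used here have earlier sources. That the linear Taylor coefficients depend only on the singular fiber and the linearized normal form is due to \VN\ \cite[Proposition 6.8]{VN00} and to Pelayo and \VN\ \cite[Lemma 2.13]{PV12}. Babelon and Dou\c{c}ot \cite{BD} computed such coefficients for the Jaynes--Cummings--Gaudin model by joining explicit solitons to the local flow. Lemma \ref{lm:ends} is a coordinate-free form of these results, and its proof is the same gluing argument. The study of corank one points in cylindrical coordinates follows Hohloch and Palmer \cite{HP} and \cite[Appendix B]{LFP}.

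\subsection{Main result}

We set
\[ \Theta=R_2/R_1>1,\qquad \zeta=\sqrt{4\Theta-1},\qquad b=2\Theta-1, \]
so that $1+\zeta^2=4\Theta$ and $b^2+\zeta^2=4\Theta^2$.

\begin{thm}\label{thm:main}
The map $F$ is a simple semitoric system, with the following invariants.
\begin{enumerate}
\item There is exactly one focus-focus point.
\item The polygonal invariant is represented by the parallelogram $\Delta_1$ (upward cut) and the trapezoid $\Delta_2$ (downward cut) with vertices
\begin{align*}
\Delta_1&:\ (-R_1-R_2,0),\ (R_1-R_2,2R_1),\ (R_1+R_2,2R_1),\ (R_2-R_1,0),\\
\Delta_2&:\ (-R_1-R_2,0),\ (R_1+R_2,0),\ (R_2-R_1,-2R_1),\ (R_1-R_2,-2R_1).
\end{align*}
\item The height invariant is
\[ h=\frac{R_1}{\pi}\left(2\arccos\frac{1}{2\sqrt\Theta}+\zeta-2(\Theta-1)\arctan\frac{\zeta}{b}\right). \]
\item The Taylor series invariant is $a_1X+a_2Y+O(2)$, where
\[ a_1=\arctan\frac{(\Theta-1)\zeta}{3\Theta-1},\qquad a_2=\ln\frac{4R_1\zeta^3}{\Theta^{3/2}}. \]
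For $R_1=1$, $R_2=5/2$ these are $a_1=\arctan\frac{9}{13}$ and $a_2=\frac72\ln2+3\ln3-\frac32\ln5$.
\item The twisting indices of $\Delta_1$ and $\Delta_2$ are related by $k_2=k_1-1$.
\end{enumerate}
\end{thm}

In \cite{LFP} the quotient $\zeta/b$ in item 3 is written $(\zeta^2-\zeta)/(b(\zeta-1))$. The coefficient $a_1$ depends on a sign convention, which is discussed in Remark \ref{rmk:sign}.

What we contribute is the proof. Non-degeneracy comes down to one $2\times2$ matrix and one sum of squares. The orbit \eqref{eq:orbit} then gives both the Taylor coefficients and the height, for all $R_1<R_2$. No symplectic basis is computed, and the only integral needed is $\int\eta\arctan\eta\,d\eta$. From the literature we take only general facts about integrable systems, which are stated where they are used.

\subsection{Structure of the article}

Section \ref{sec:crit} classifies the critical points, which proves that $F$ is simple semitoric and gives item 1. Section \ref{sec:inv} recalls the invariants and constructs the homoclinic orbit. The remaining items are Propositions \ref{prop:taylor}, \ref{prop:polygon} and \ref{prop:height}.

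\section{Critical points of $F$}\label{sec:crit}

Identify $\R^3$ with $\C\times\R$, so that $n_j=(w_j,z_j)$ with $w_j=x_j+iy_j$, and let $e=(0,1)$ be the north pole. In this notation
\[ (w,z)\times(w',z')=\big(i(zw'-z'w),\ \im(\bar ww')\big),\qquad 2H=z_1(1+z_2)+\re(w_1\bar w_2). \]
With the convention $\omega(X_f,\cdot)=-df$, Hamilton's equations for $f$ are $\dot n_j=R_j^{-1}\nabla_jf\times n_j$. The flow of $J$ is therefore $w_j\mapsto e^{is}w_j$. This is an effective circle action preserving $H$, so $\{J,H\}=0$.

It is convenient to replace $H$ by $Q=4R_2H-J$, whose equations are $\dot n_1=(be+2\Theta n_2)\times n_1$ and $\dot n_2=(2n_1-e)\times n_2$. In terms of $L=n_1+\Theta n_2=(W,J/R_1)$ they become $\dot n_1=(be+2L)\times n_1$ and $\dot L=e\times(2\Theta n_1-L)$. That is, $J$ is constant and
\begin{equation}\label{eq:flow}
\dot w_1=i(aw_1-2z_1W),\qquad \dot z_1=2\im(\overline Ww_1),\qquad \dot W=i(2\Theta w_1-W),
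\end{equation}
where $a=b+2J/R_1$.

\subsection{Critical points of maximal corank}

The differential $dJ$ vanishes exactly at the four points $(\pm e,\pm e)$, and $dH$ vanishes there too. Put $m_0=(e,-e)$ and $c_0=F(m_0)=(R_1-R_2,0)$. We use the standard criterion \cite{BF}: such a point is non-degenerate if the linearizations of $X_J$ and $X_H$ are independent and some combination of them has four distinct eigenvalues. It is then elliptic-elliptic if these are purely imaginary, and focus-focus if they are $\pm\alpha\pm i\beta$ with $\alpha\beta\neq0$.

\begin{prop}\label{prop:fixed}
All four points are non-degenerate. The point $m_0$ is focus-focus, and the others are elliptic-elliptic.
\end{prop}

\begin{proof}
Near $(\varepsilon_1e,\varepsilon_2e)$ use the chart $(w_1,W)$. The linearization of $X_J$ is multiplication by $i$. By \eqref{eq:flow}, that of $X_Q$ is $iA$, where
\[ A=\begin{pmatrix}a&-2\varepsilon_1\\ 2\Theta&-1\end{pmatrix},\qquad a=b+2\varepsilon_1+2\Theta\varepsilon_2. \]
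The two are independent because $A$ is not scalar. The characteristic polynomial of $A$ has discriminant $(a+1)^2-16\Theta\varepsilon_1$. This is positive if $\varepsilon_1=-1$, and equals $16\Theta^2+4$ at $(e,e)$. In these three cases $A$ has real eigenvalues $\lambda_1\ne\lambda_2$. The real-linear map $i(A+\lambda)$ has eigenvalues $\pm i(\lambda_j+\lambda)$, which are distinct for large real $\lambda$.

At $m_0$ we have $a=1$, so $A$ has trace $0$, determinant $\zeta^2$ and eigenvalues $\pm i\zeta$. The real-linear map $i(A+1)$ has eigenvalues $\pm\zeta\pm i$.
\end{proof}

\subsection{Critical points of corank one}

Where $w_1w_2\neq0$, put $r_j=|w_j|$, $\rho=r_1r_2$ and $\theta=\arg w_1-\arg w_2$. Then
\[ \omega=R_1\,dz_1\wedge d\theta+dJ\wedge d\arg w_2. \]
So $(z_1,\theta)$ are coordinates on each reduced space $J^{-1}(j)/S^1$, with area form $R_1\,dz_1\wedge d\theta$, and
\begin{equation}\label{eq:reduced}
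2H=z_1(1+z_2)+\rho\cos\theta,\qquad z_2=j/R_2-z_1/\Theta.
\end{equation}

\begin{lm}\label{lm:concave}
In these coordinates, $\partial_{z_1}^2H<0$ along $\theta=0$, and $\partial_{z_1}^2H>0$ along $\theta=\pi$.
\end{lm}

\begin{proof}
Since $2\partial_{z_1}^2H=-2/\Theta+\rho''\cos\theta$, it is enough to show that $\rho''<-2/\Theta$. Differentiating $\rho=\sqrt{1-z_1^2}\sqrt{1-z_2^2}$ twice gives
\[ -\rho\rho''=\frac{r_2^2}{r_1^2}+\frac{r_1^2}{\Theta^2r_2^2}+\frac{2z_1z_2}{\Theta}. \]
As $r_j^2+z_j^2=1$, it follows that
\[ -\rho\left(\rho''+\frac2\Theta\right)=\left(\frac{r_2}{r_1}-\frac{r_1}{\Theta r_2}\right)^2+\frac{(r_1-r_2)^2+(z_1+z_2)^2}{\Theta}. \]
The first two squares cannot both vanish, because $\Theta\neq1$.
\end{proof}

Where $dJ\ne0$, the critical points of $F$ correspond to those of the reduced Hamiltonian. Such a point is non-degenerate and elliptic-transverse when the reduced Hessian is definite; see \cite[Section 2]{HP}.

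\begin{prop}\label{prop:corank1}
Every critical point of corank one has $w_1w_2\neq0$ and $\sin\theta=0$, and is non-degenerate and elliptic-transverse.
\end{prop}

\begin{proof}
Suppose that exactly one of the $n_j$ is a pole. Then $dJ\ne0$, and $dJ$ vanishes on the tangent plane of that factor. The form $dH$ does not vanish on this plane, because of the term $\re(w_1\bar w_2)$. So the point is regular.

Hence a critical point of corank one has $w_1w_2\ne0$, and $\partial_\theta H=0$ forces $\sin\theta=0$. There the Hessian of \eqref{eq:reduced} is diagonal. By Lemma \ref{lm:concave}, both diagonal entries have the sign of $-\cos\theta$.
\end{proof}

The critical set thus has measure zero, and $J$ is proper since $M$ is compact. We have proved:

\begin{cor}
The system $F$ is simple semitoric, and $m_0$ is its only focus-focus point.
\end{cor}

\section{The symplectic invariants}\label{sec:inv}

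\subsection{Description of the invariants}

\paragraph{The Taylor series invariant.}
Eliasson's theorem \cite{El,VW} provides two objects. The first is a map $G=(G_1,G_2)=g\circ F$, where $g$ is a local diffeomorphism at $c_0$, with $G_1=J-J(m_0)$ and $\partial G_2/\partial H>0$. The second is a chart $(u,\xi)=(u_1+iu_2,\xi_1+i\xi_2)$ centered at $m_0$, in which
\[ \omega=du_1\wedge d\xi_1+du_2\wedge d\xi_2,\qquad G_2+iG_1=\bar u\xi. \]
In this chart, flowing along $G_1$ and $G_2$ for times $s_1$ and $s_2$ gives
\begin{equation}\label{eq:local}
(u,\xi)\mapsto(e^{-s_2-is_1}u,\ e^{s_2-is_1}\xi).
\end{equation}
Consider the fiber $G_2+iG_1=c$, for small $c\neq0$. From any of its points, the flow of $G_2$ first returns to the same circle orbit after a time $\tau_2(c)>0$. The flow of $G_1$ then closes the path in a time $\tau_1(c)\in\R/2\pi\Z$. By \cite{VN03}, there is a smooth function $S$ near $0$ with $S(0)=0$ and
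\[ dS=(\tau_1-\arg c)\,dG_1+(\tau_2+\ln|c|)\,dG_2. \]
The invariant is its Taylor series. We expand it in $X=-G_1$ and $Y=G_2$, and choose the lift of $\tau_1$ so that $a_1\in[0,2\pi)$. Thus
\begin{equation}\label{eq:def}
e^{a_2+ia_1}=\lim_{c\to0}c\,e^{\tau_2(c)-i\tau_1(c)}.
\end{equation}

\paragraph{The polygonal invariant.}
Let $\ell$ be the vertical line through $c_0$, and choose as \emph{cut} its upper or lower half, starting at $c_0$. By \cite[Theorem 3.8]{VN07}, there is a homeomorphism $f(x,y)=(x,f_2(x,y))$, increasing in $y$, from $F(M)$ onto a convex polygon $\Delta$, such that $\mu=f\circ F$ is a toric momentum map away from the cut. It is unique up to the group $\mathcal T$ generated by vertical translations and $T(x,y)=(x,x+y)$. The invariant is the collection of these polygons, each with its cut. Two standard properties of toric momentum maps apply to $\mu$:
\begin{itemize}
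\item[(P1)] the slice $\Delta\cap\{x=j\}$ has length $\frac1{2\pi}\operatorname{Area}(J^{-1}(j)/S^1)$;
\item[(P2)] a vertex of $\Delta$ off the cut is the image of an elliptic-elliptic point, and the primitive vectors along its two edges form a basis of $\Z^2$.
\end{itemize}

\paragraph{The height invariant.}
The height $h$ is the vertical distance from the lower boundary of $\Delta$ to $\mu(m_0)$. Equivalently \cite{PV09}, $2\pi h$ is the area of $\{H<H(m_0)\}$ in the reduced space at level $J(m_0)$.

\paragraph{The twisting index.}
The index $k$ of $\Delta$ is defined by $\mu=T^k\nu$ near $m_0$, up to translation, where $\nu$ is the privileged momentum map of \cite[Section 5.2]{PV09}. We need only its transformation rules, given there. Composing $f$ with an element of $\mathcal T$ with linear part $T^r$ adds $r$ to $k$. Reversing the cut while keeping $f$ fixed to the left of $\ell$ leaves $k$ unchanged.

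\subsection{A homoclinic orbit on the singular fiber}

\begin{prop}\label{prop:orbit}
Let $p=\zeta/\cosh s$ and $\eta=\zeta\tanh s$. The formulas
\begin{equation}\label{eq:orbit}
n_1=\left(\frac{p(1+i\eta)}{2\Theta},\ 1-\frac{p^2}{2\Theta}\right),\qquad
n_2=\left(\frac{p(b-i\eta)}{2\Theta^2},\ -1+\frac{p^2}{2\Theta^2}\right)
\end{equation}
define an integral curve $\gamma(s)$ of $X_Q/\zeta$. It lies in $F^{-1}(c_0)$ and tends to $m_0$ as $s\to\pm\infty$.
\end{prop}

\begin{proof}
From $p^2+\eta^2=\zeta^2$ we get $1+\eta^2=4\Theta-p^2$ and $b^2+\eta^2=4\Theta^2-p^2$, so $n_1$ and $n_2$ are unit vectors. We have $L=(p,1-\Theta)$, hence $W=p$, $J=R_1-R_2$ and $a=1$. With a dot denoting $\zeta\,d/ds$, we have $\dot p=-\eta p$ and $\dot\eta=p^2$. The two sides of the three equations \eqref{eq:flow} then have the common values
\[ \frac{p}{2\Theta}\big(-\eta+i(2p^2-\zeta^2)\big),\qquad \frac{\eta p^2}{\Theta},\qquad -\eta p, \]
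respectively. Finally $\gamma(s)\to m_0$ because $p\to0$. Since $F$ is conserved, $F\circ\gamma=c_0$.
\end{proof}

\begin{rmk}
The orbit can be found as follows. On $F^{-1}(c_0)$ one has $a=1$ and $|W|^2=2\Theta(1-z_1)$, so \eqref{eq:flow} gives the Duffing equation $\ddot W=\zeta^2W-2|W|^2W$. The function $p$ is its familiar homoclinic solution.
\end{rmk}

\subsection{The Taylor series invariant}

Let $q_1,q_2$ be the quadratic parts of $G_1,G_2$ at $m_0$. They are quadratic forms on $T_{m_0}M$, so they can be evaluated in any chart.

\begin{lm}\label{lm:ends}
Let $\gamma$ be a non-constant integral curve of $X_{G_2}$ that tends to $m_0$ as $s\to\pm\infty$. In any chart centered at $m_0$, the limits $v_\pm=\lim_{s\to\pm\infty}e^{|s|}\gamma(s)$ exist and define vectors of $T_{m_0}M$, and
\[ e^{a_2+ia_1}=(q_2+iq_1)(v_++v_-). \]
\end{lm}

\begin{proof}
The limits transform as tangent vectors, so we may work in the chart $(u,\xi)$, restricted to a small bidisc. By \eqref{eq:local}, for all large $s$,
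\[ \gamma(s)=(e^{-s}u_0,0),\qquad \gamma(-s)=(0,e^{-s}\xi_0), \]
with $u_0\xi_0\neq0$. Hence $v_++v_-=(u_0,\xi_0)$, and we must show that the limit \eqref{eq:def} is $\bar u_0\xi_0$.

Fix one such $s$. The point $P_c=(e^s\bar c/\bar\xi_0,\,e^{-s}\xi_0)$ lies on the fiber $c$ and tends to $\gamma(-s)$ as $c\to0$. In time $2s$, the flow of $G_2$ takes it to a point $(u_c,\xi_c)$ of the same fiber, which tends to $\gamma(s)$. The local flow \eqref{eq:local} takes $(u_c,\xi_c)$ back to $P_c$, inside the bidisc, when
\[ c\,e^{s_2-is_1}=e^{-s}\bar u_c\xi_0. \]

For small $c$ we have $s_2>0$, and $2s+s_2$ is the first return time to the circle orbit of $P_c$. Indeed, $|\xi|$ increases strictly along the flow in the bidisc. This excludes a return during a short initial interval, independent of $c$, and during $[2s,2s+s_2)$. In between, the trajectory is uniformly close to a compact arc of $\gamma$. That arc misses the circle orbit of $\gamma(-s)$, since otherwise $\gamma$ would be periodic up to rotation and could not tend to $m_0$.

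Therefore $\tau_2=2s+s_2$ and $\tau_1=s_1$, so $c\,e^{\tau_2-i\tau_1}=e^s\bar u_c\xi_0\to\bar u_0\xi_0$.
\end{proof}

\begin{prop}\label{prop:taylor}
We have
\[ e^{a_2+ia_1}=\frac{2R_1\zeta^3}{\Theta^3}\big(3\Theta-1+i(\Theta-1)\zeta\big), \]
and item 4 of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
Up to a constant and $O(|F-c_0|^2)$, we can write $G_2=\alpha Q+\beta J$ with $\alpha>0$. By the proof of Proposition \ref{prop:fixed}, the linearization of $X_{G_2}$ at $m_0$ has eigenvalues $\pm\alpha\zeta\pm i\beta$. By \eqref{eq:local} these are $\pm1$, so $\alpha=1/\zeta$ and $\beta=0$. Thus $X_{G_2}=X_Q/\zeta$ on $F^{-1}(c_0)$, and Lemma \ref{lm:ends} applies to the orbit \eqref{eq:orbit}. Moreover $\zeta q_2$ is the quadratic part of $Q$.

Use the chart $(w_1,w_2)$. To second order, $z_1=1-|w_1|^2/2$ and $z_2=-1+|w_2|^2/2$. Hence
\[ q_1=\tfrac12\big(R_2|w_2|^2-R_1|w_1|^2\big),\qquad \zeta q_2=R_2\big(|w_2|^2+2\re(w_1\bar w_2)\big)-q_1. \]
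As $s\to\pm\infty$ we have $p\sim2\zeta e^{-|s|}$ and $\eta\to\pm\zeta$, so
\[ v_\pm=\frac{\zeta}{\Theta^2}\big(\Theta(1\pm i\zeta),\ b\mp i\zeta\big),\qquad v_++v_-=\frac{2\zeta}{\Theta^2}\,(\Theta,b). \]
Since $b^2-\Theta=(\Theta-1)\zeta^2$ and $b+2\Theta=\zeta^2$, the values at the vector $(\Theta,b)$ are
\[ q_1=\tfrac12R_2\zeta^2(\Theta-1),\qquad q_2=\tfrac12R_2\zeta(3\Theta-1). \]
Multiplying $q_2+iq_1$ by $(2\zeta/\Theta^2)^2$ gives the formula. Item 4 follows, because $(3\Theta-1)^2+(\Theta-1)^2\zeta^2=4\Theta^3$. For $R_1=1$ and $\Theta=5/2$ we have $\zeta=3$, and the formula gives $\frac{216}{125}(13+9i)$, whose modulus is $2^{7/2}\,3^3\,5^{-3/2}$.
\end{proof}

\begin{rmk}\label{rmk:sign}
The normal form used in \cite{LFP} leaves the sign of the first variable free. Our choice $X=-G_1$ reproduces the number computed there, namely the limit of $\arg\xi$ at the outgoing end of a radial loop minus $\arg u$ at the incoming end. In the notation of Lemma \ref{lm:ends}, this number is $\arg(\bar u_0\xi_0)=a_1$.

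With $X=G_1$, the coefficient would be $-a_1$ modulo $2\pi$. If in addition $\arg c$ is replaced by $\arg c-\pi/2=-\arg(G_1+iG_2)$, it becomes $\pi/2-a_1$. This is the value in \cite[Theorem A]{ADH}, and it equals $\arctan\frac{13}{9}$ in the numerical example.
\end{rmk}

\subsection{The polygonal invariant}

\begin{prop}\label{prop:polygon}
Items 2 and 5 of Theorem \ref{thm:main} hold.
\end{prop}

\begin{proof}
On $J^{-1}(j)$, the quantity $R_1z_1$ ranges over $[-R_1,R_1]\cap[j-R_2,j+R_2]$. By (P1), the slice of $\Delta$ above $j$ has length
\[ D(j)=\min(2R_1,\ R_1+R_2-|j|). \]
Let $(\alpha,\alpha')$ and $(\beta,\beta')$, with $\alpha,\beta>0$, be the primitive edge vectors at the leftmost vertex. By (P2) their slopes differ by $1/(\alpha\beta)$. This difference is $D'=1$, so $\alpha=\beta=1$ and both slopes are integers. Using $\mathcal T$, we can therefore put either of these two edges on the horizontal axis.

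By (P2), besides its two extreme points, $\Delta$ can have vertices only at the end of the cut and at $\mu(-e,e)$. These have abscissas $R_1-R_2$ and $R_2-R_1$. The second is on the lower boundary, since $H(-e,e)=-1=\min H$.

For the upward cut, put the first lower edge on the axis. It extends to $j=R_2-R_1$, so up to that abscissa the upper boundary is the graph of $D$. In particular the upper boundary is at height $2R_1$ over $[R_1-R_2,R_2-R_1]$. It has no later corner, so it stays at that height, and we obtain $\Delta_1$.

For the downward cut, the upper boundary is a single segment. Put it on the axis. The lower boundary is then the graph of $-D$, and we obtain $\Delta_2$.

To the left of $\ell$, the edges of $\Delta_1$ have slopes $0,1$ and those of $\Delta_2$ have slopes $-1,0$. So $\Delta_2$ is obtained from $\Delta_1$ by reversing the cut and applying an element of $\mathcal T$ with linear part $T^{-1}$. Hence $k_2=k_1-1$.
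\end{proof}

\subsection{The height invariant}

\begin{prop}\label{prop:height}
Item 3 of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
At level $J(m_0)$, the coordinates $(z_1,\theta)$ range over $(-1,1)\times\R/2\pi\Z$, and the total area is $4\pi R_1$. The half $s\geq0$ of the orbit \eqref{eq:orbit} lies in $\{H=0\}$ and is given by
\[ z_1(\eta)=1-\frac{\zeta^2-\eta^2}{2\Theta},\qquad \theta(\eta)=\arctan\eta+\arctan\frac\eta b\in[0,\pi),\qquad 0\le\eta<\zeta. \]
By \eqref{eq:reduced}, $H$ is even in $\theta$ and strictly decreasing in $|\theta|\in[0,\pi]$. So on the circle $z_1=z_1(\eta)$, we have $H>0$ exactly when $|\theta|<\theta(\eta)$. On the remaining circles, where $z_1<z_1(0)$, we have $H\le H(z_1,0)<0$. This is because $H(\cdot,0)$ is strictly concave by Lemma \ref{lm:concave}, and vanishes at $z_1(0)$ and at $1$.

We have $dz_1=\eta\,d\eta/\Theta$, and a primitive of $2\eta\arctan(\eta/\kappa)$ is $(\eta^2+\kappa^2)\arctan(\eta/\kappa)-\kappa\eta$. Taking $\kappa=1$ and $\kappa=b$ gives
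\[ \operatorname{Area}\{H>0\}=\frac{R_1}{\Theta}\int_0^\zeta2\eta\,\theta(\eta)\,d\eta=R_1\left(4\arctan\zeta+4\Theta\arctan\frac\zeta b-2\zeta\right). \]
Since $(1+i\zeta)^2(b+i\zeta)=-8\Theta^2$, we have $\pi=2\arctan\zeta+\arctan(\zeta/b)$. Therefore
\[ 2\pi h=4\pi R_1-\operatorname{Area}\{H>0\}=R_1\left(4\arctan\zeta+2\zeta-4(\Theta-1)\arctan\frac\zeta b\right). \]
Finally, $\arctan\zeta=\arccos\frac{1}{2\sqrt\Theta}$. This proves item 3 and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
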